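\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}
\newtheorem{ex}[thm]{\sc Example}

\title{Volume-capacity inequalities for symmetric convex bodies in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Ekeland-Hofer-Zehnder capacity of a centrally symmetric convex body $K\subset\R^{2n}$ satisfies $c(K)\leq 1.94\,(n!\,\vol(K))^{1/n}$. The Mahler inequality and the known linear estimate for the capacity give the constant $2$, and that estimate cannot give less. The improvement comes from applying the dual action principle to arcs of typical, not necessarily closed, characteristics. For bodies which are invariant under multiplication by $i$ we lower the known constant $4/\pi$ to $3/4+1/\pi$, and we obtain similar bounds for the other roots of unity. Whether these constants can be replaced by $1$ remains open.

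\tableofcontents
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

This paper is about the best constant in Viterbo's volume-capacity inequality for convex bodies with a finite symmetry, above all for centrally symmetric ones. We first recall the problem and the bounds which are currently available, and then state our results.

We identify $\R^{2n}$ with $\C^n$ and equip it with the standard symplectic form $\omega$. When a convex body $K\subset\R^{2n}$ has smooth boundary, its Ekeland-Hofer-Zehnder capacity $c(K)$ is the least action of a closed characteristic on $\partial K$. This quantity is monotone and $2$-homogeneous, and it extends continuously to all convex bodies (see \cite{hz94}). We are interested in inequalities of the form
\begin{equation}
\label{vit}
c(K)\leq \gamma\,\bigl(n!\,\vol(K)\bigr)^{1/n}.
\end{equation}
Balls show that $\gamma\geq 1$, and Viterbo \cite{vit00} conjectured that $\gamma=1$ is admissible for all convex bodies. Artstein-Avidan, Milman and Ostrover \cite{amo08} proved (\ref{vit}) with some constant which is independent of $n$. The conjecture itself was disproved by Haim-Kislev and Ostrover \cite{ho26}. Their example, a Lagrangian product of two pentagons, has no center of symmetry. They asked how much symmetry is needed in order to restore the conjecture, and in particular whether it holds for centrally symmetric bodies \cite[Question 1]{ho26}.

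By a theorem of Artstein-Avidan, Karasev and Ostrover \cite{ako14}, a positive answer would imply the Mahler inequality
\begin{equation}
\label{mahler}
\vol(T)\,\vol(T^{\circ})\geq \frac{4^d}{d!}
\end{equation}
for every convex body $T=-T$ in $\R^d$, where $T^\circ$ is the polar body. The inequality (\ref{mahler}) has recently been proved in \cite{ope26}, and the answer is now known to be positive for Lagrangian products of symmetric bodies, see Tang and Zhang \cite{tz26}.

For a general symmetric body, (\ref{mahler}) gives the following. Denote by
\[
K^{\omega}:=\{v\in\R^{2n}\mid \omega(x,v)\leq 1\ \ \forall x\in K\}
\]
the symplectic polar of $K$, which is a rotated copy of $K^\circ$. Gluskin and Ostrover \cite{go16} proved the linear estimate
\begin{equation}
\label{go}
c(K)\leq 4\,\Bigl(\max_{v,w\in K^\omega}\omega(v,w)\Bigr)^{-1}.
\end{equation}
If $c(K)=4$, this says that $K^\omega\subset K$, and then (\ref{mahler}) implies that $\vol(K)\geq 2^n/n!$. Hence (\ref{vit}) holds with $\gamma=2$. This is the best dimension-free constant for symmetric bodies of which we are aware. The link between (\ref{mahler}) and the volume of bodies containing their symplectic polar is due to Berezovik and Karasev \cite{bk22}. No smaller constant can be deduced from (\ref{go}), because its right-hand side can be as large as $(2-o(1))(n!\,\vol(K))^{1/n}$ (see Example \ref{barrier}). Our main result goes below this threshold.

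\begin{mainthm}
\label{uno}
For every $n\geq1$ and every centrally symmetric convex body $K\subset\R^{2n}$ we have
\[
c(K)\leq 1.94\,\bigl(n!\,\vol(K)\bigr)^{1/n}.
\]
\end{mainthm}

In terms of volume, the gain is a factor which grows exponentially with $n$. We have not optimized the number $1.94$. Passing to the difference body, we obtain an explicit constant in the theorem of Artstein-Avidan, Milman and Ostrover:

\begin{maincor}
\label{due}
Every convex body $K\subset\R^{2n}$ satisfies (\ref{vit}) with $\gamma=7.76$.
\end{maincor}

Central symmetry is the case $k=2$ of invariance under multiplication by $e^{2\pi i/k}$. Bodies which are invariant under the whole circle satisfy (\ref{vit}) with $\gamma=1$. For $k=4$, Gutt, Hutchings and Ramos \cite{ghr22}, following an argument of Ostrover, obtained $\gamma=4/\pi=1.273\dots$ in every dimension. In $\R^4$, Chaidez and Tanny \cite{ct26} have lowered this to a constant smaller than $\sqrt{3/2}=1.224\dots$, and have proved the sharp inequality for bodies which are invariant under the quaternion group. Their method relies on Finsler surfaces and is specific to dimension four. Our second theorem holds in all dimensions.

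\begin{mainthm}
\label{tre}
Let $k\geq 3$ and let $K\subset\C^n$ be a convex body such that $e^{2\pi i/k}K=K$. Then (\ref{vit}) holds with
\[
\gamma=\gamma_k:=1-\frac1k+\frac1\pi\tan\frac{\pi}{k}.
\]
\end{mainthm}

For instance, $\gamma_3<1.22$, $\gamma_4=3/4+1/\pi<1.07$ and $\gamma_6<1.02$. For large $k$ the excess $\gamma_k-1$ is asymptotic to $\pi^2/(3k^3)$.

\medskip

Let us describe the proof of Theorem \ref{uno}, with the normalization $c(K)=4$. The only property of the capacity that it uses is Clarke's dual action principle, which we recall in Section \ref{secdual}. The estimate (\ref{go}) corresponds to testing this principle on parallelograms. In Section \ref{secnorm} we replace the sides of the parallelogram by arbitrary arcs. This produces a body $S=S^\omega\subset K$ whose norm has the following property: an arc whose chord is almost as long as the arc itself encloses almost no symplectic area. By (\ref{mahler}), the volume of $S$ is at least $2^n/n!$, and we must show that the volume of $K$ is exponentially larger.

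To this end we shrink $K$ to $S$ through a family of convex bodies. The rate at which volume is lost is an integral with respect to a measure which is preserved by the characteristic flow. In Section \ref{secflow} we show that if this rate were small, then on average the characteristics would stay almost straight for a long time. This is impossible, because they are confined to a set on which $\omega$ is bounded. The resulting differential inequality is integrated in Section \ref{secvol}. The proof of Theorem \ref{tre} is shorter and independent of (\ref{mahler}), and is given in Section \ref{seccyc}.

\medskip

We stress that these results fall short of answering the question of Haim-Kislev and Ostrover. When $K$ is a ball, the ratio $\vol(K)/\vol(S)$ equals $(4/\pi)^n$. Therefore, even a perfect lower bound for this ratio would only give $\gamma=\pi/2$ in Theorem \ref{uno}.

\section{The dual action principle}
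\label{secdual}

We denote by $\langle\cdot,\cdot\rangle$ and $|\cdot|$ the Euclidean product and norm on $\R^{2n}=\C^n$, so that $\omega(x,y)=\langle ix,y\rangle$. If $K$ is a convex body with the origin in its interior and $h_K$ is its support function, we set
\[
\ell_K(v):=\max_{x\in K}\omega(x,v)=h_K(-iv).
\]
This is the gauge of $K^\omega$. The action of an absolutely continuous closed curve $\zeta$ is
\[
A(\zeta):=\frac12\oint\omega(\zeta,\dot\zeta)\,dt.
\]
The dual action principle states that $c(K)$ is the infimum of $(\oint\ell_K(\dot\zeta)\,dt)^2/(4A(\zeta))$ over the closed curves of positive action. It goes back to Clarke \cite{cla79}; see \cite{ao08} and \cite{am15} for this formulation and its variants. We shall use it in the form
\begin{equation}
\label{clarke}
4\,c(K)\,A(\zeta)\leq\Bigl(\oint\ell_K(\dot\zeta)\,dt\Bigr)^2
\qquad\mbox{for every closed curve }\zeta.
\end{equation}

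An {\em arc} will be specified by its velocity, that is, by an integrable map $v$ from a compact interval to $\R^{2n}$. Given a norm $\ell$, we write
\[
\Delta(v):=\int v(t)\,dt,\qquad
L_\ell(v):=\int\ell(v(t))\,dt,\qquad
D(v):=\iint_{s<t}\omega(v(s),v(t))\,ds\,dt.
\]
Thus $\Delta(v)$ is the chord of the arc, $L_\ell(v)$ is its length, and $D(v)$ is twice the action of the closed curve formed by the arc and the chord. All three depend continuously on $v\in L^1$. The concatenation $v*w$ of two arcs satisfies
\begin{equation}
\label{concat}
D(v*w)=D(v)+D(w)+\omega(\Delta(v),\Delta(w)).
\end{equation}

The next example shows that (\ref{go}) cannot lead to a constant smaller than $2$.

\begin{ex}
\label{barrier}
Let $K=\{q+ip\mid q,p\in\R^n,\ \|q\|_1+\|p\|_\infty\leq1\}$. Then
\[
n!\,\vol(K)=4^n\binom{2n}{n}^{-1},
\]
and the $n$-th root of this number tends to $1$. The body $K^\omega$ is defined by $\|q\|_1\leq1$ and $\|p\|_\infty\leq1$, so the maximum of $\omega$ on $K^\omega\times K^\omega$ is $2$. Hence the right-hand side of (\ref{go}) equals $2$ for every $n$.
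\end{ex}

\section{A self-polar norm which controls the chords}
\label{secnorm}

A norm $\|\cdot\|$ on $\R^{2n}$ is called {\em self-polar} if its unit ball $S$ satisfies $S=S^\omega$, that is, if
\begin{equation}
\label{self}
\|x\|=\max_{\|y\|\leq1}\omega(x,y)\qquad\forall x\in\R^{2n}.
\end{equation}
In this case (\ref{mahler}) and the bound $(2n)!\leq 4^n(n!)^2$ give
\begin{equation}
\label{volS}
\vol(S)\geq\Bigl(\frac{4^{2n}}{(2n)!}\Bigr)^{1/2}\geq\frac{2^n}{n!}.
\end{equation}
We say that a norm $\ell$ satisfies the {\em chord inequality} with respect to $\|\cdot\|$ if
\begin{equation}
\label{chord}
\|\Delta(v)\|^2+2D(v)\leq L_\ell(v)^2\qquad\mbox{for every arc }v.
\end{equation}
Taking $v$ constant, we see that (\ref{chord}) implies $\|\cdot\|\leq\ell$.

In the proof of the next lemma we close an arc by central reflection, as in \cite{ak18}, and we obtain a self-polar body by a maximality argument, as in \cite{bk22}.

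\begin{lem}
\label{lemnorm}
Let $K=-K$ be a convex body with $c(K)=4$. Then $\ell_K$ satisfies the chord inequality with respect to some self-polar norm.
\end{lem}

\begin{proof}
We abbreviate $L:=L_{\ell_K}$. For every arc $v$, the concatenation $v*(-v)$ is the velocity of a closed curve. This curve has length $2L(v)$ and, by (\ref{concat}), action $D(v)$. Hence (\ref{clarke}) gives
\begin{equation}
\label{quarter}
D(v)\leq\frac14L(v)^2.
\end{equation}
Set $q(v):=L(v)^2-2D(v)$. Then $q(v)\geq L(v)^2/2$, and $q(\lambda v)=\lambda^2q(v)$ for every $\lambda\in\R$. By applying (\ref{quarter}) to $v*w$ we get
\[
D(v)+D(w)+\omega(\Delta(v),\Delta(w))\leq\frac14\bigl(L(v)+L(w)\bigr)^2\leq\frac12L(v)^2+\frac12L(w)^2,
\]
that is,
\[
\omega(\Delta(v),\Delta(w))\leq\frac12\bigl(q(v)+q(w)\bigr).
\]
Call a set $X\subset\R^{2n}$ admissible if $|\omega|\leq1$ on $X\times X$. The last inequality shows that
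\[
E:=\{\Delta(v)\mid q(v)\leq1\}
\]
is admissible. By Zorn's lemma, $E$ is contained in a maximal admissible set $S$. If a point $x$ satisfies $|\omega(x,y)|\leq1$ for all $y\in S$, then $S\cup\{x\}$ is admissible, because $\omega(x,x)=0$. Therefore
\[
S=\{x\in\R^{2n}\mid|\omega(x,y)|\leq1\ \ \forall y\in S\}.
\]
In particular, $S$ is closed, convex and symmetric, and $S=S^\omega$. Constant velocities show that $K^\omega\subset E$, so $S$ is a neighborhood of the origin, and hence $S=S^\omega$ is bounded. Thus $S$ is the unit ball of a self-polar norm. By homogeneity, the inclusion $E\subset S$ means that $\|\Delta(v)\|^2\leq q(v)$, which is (\ref{chord}).
\end{proof}

The body $K$ contains $S$, but it may be very long in some directions. The following lemma allows us to replace it by $K\cap2S$.

\begin{lem}
\label{lemtrunc}
Assume that the norm $\ell_0$ satisfies the chord inequality with respect to a self-polar norm $\|\cdot\|$. Then so does the norm
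\[
\ell_1(v):=\min\{\ell_0(a)+2\|b\|\mid a+b=v\}.
\]
Moreover, $\ell_1\leq\ell_0$ and $\ell_1\leq2\|\cdot\|$.
\end{lem}

\begin{proof}
The last assertion is obvious. By density, it is enough to check (\ref{chord}) when $v$ is a step function. Write $v=a+b$, where $a$ and $b$ are step functions which realize the minimum at each time, and set
\[
\alpha:=\int\ell_0(a)\,dt,\qquad\beta:=\int\|b\|\,dt.
\]
Then $L_{\ell_1}(v)=\alpha+2\beta$ and $\int\|a\|\,dt\leq\alpha$. From (\ref{self}) and the triangle inequality we obtain
\[
D(v)\leq D(a)+\alpha\beta+\frac12\beta^2,\qquad
\|\Delta(v)\|^2\leq\|\Delta(a)\|^2+2\alpha\beta+\beta^2.
\]
Together with the chord inequality for $a$, this gives
\[
\|\Delta(v)\|^2+2D(v)\leq\alpha^2+4\alpha\beta+2\beta^2\leq(\alpha+2\beta)^2.\qedhere
\]
\end{proof}

\section{An estimate along the characteristic flow}
\label{secflow}

To a norm $\nu$ on $\R^{2n}$ we associate the convex body
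\[
C(\nu):=\{x\in\R^{2n}\mid\omega(x,v)\leq\nu(v)\ \ \forall v\in\R^{2n}\},
\]
whose support function is $p\mapsto\nu(ip)$. We have $C(\ell_K)=K$ for a symmetric body $K$, and $C(\|\cdot\|)=S$ for a self-polar norm with unit ball $S$. We call $\nu$ {\em regular} if $\nu^2$ is smooth and has positive definite Hessian away from the origin. In this case $\partial C(\nu)$ is smooth and positively curved. Every norm is a limit of regular ones, uniformly on the Euclidean unit sphere.

Throughout this section $\|\cdot\|$ is a self-polar norm, $M$ is a positive number, and $\ell$ and $N$ are regular norms such that $\ell$ satisfies the chord inequality with respect to $\|\cdot\|$ and
\begin{equation}
\label{order}
N\leq\|\cdot\|\leq\ell\leq M\|\cdot\|.
\end{equation}
For $\theta\in[0,1]$ we consider the regular norm and the convex body
\[
\nu_\theta:=\bigl((1-\theta)\ell^2+\theta N^2\bigr)^{1/2},\qquad C_\theta:=C(\nu_\theta).
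\]
The bodies $C_\theta$ decrease from $C(\ell)$ to $C(N)$.

Fix $\theta\in(0,1]$ and let $g$ be the gauge of $C_\theta$. The characteristic vector field $v:=i\nabla g$ on $\partial C_\theta$ satisfies
\begin{equation}
\label{char}
\omega(z,v(z))=\nu_\theta(v(z))=1\qquad\forall z\in\partial C_\theta.
\end{equation}
Let $\sigma$ be the cone measure on $\partial C_\theta$, that is, the push-forward of the uniform probability measure on $C_\theta$ by the radial projection. The Hamiltonian flow of $g^2/2$ preserves $g$ and the volume, and commutes with dilations. Its restriction to $\partial C_\theta$ is the flow of $v$, which therefore preserves $\sigma$. We denote by $\mu$ the multiple of $\sigma$ for which
\[
\int N(v)^2\,d\mu=1,
\]
and we set
\[
\kappa=\kappa(\theta):=\int\ell(v)^2\,d\mu\geq1.
\]
By (\ref{char}), the total mass of $\mu$ is $(1-\theta)\kappa+\theta$.

Finally, we introduce the entire function
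\[
F(s):=\sum_{j=0}^\infty\frac{s^j}{2^{j(j+1)/2}}=1+\frac s2+\frac{s^2}8+\frac{s^3}{64}+\frac{s^4}{1024}+\dots
\]
and the expressions
\begin{equation}
\label{PQ}
P:=(1+u)s-(1+Mu)^2,\qquad Q:=\frac12s^2F(s)+Mu+M^2u^2-us,
\end{equation}
where $u:=(1-\theta)/\theta$. The next result is the core of the proof. It bounds $\kappa$ away from $1$ when $\theta$ is not too small, independently of the dimension.

\begin{prop}
\label{propflow}
For every $\theta\in(0,1]$ and every $s>0$ we have $(\kappa-1)\,Q\geq P$.
\end{prop}

\begin{proof}
By (\ref{char}), the function $\nu_\theta-\omega(z,\cdot)$ attains its minimum, which is zero, at $v=v(z)$. Hence $\omega(z,\cdot)=d\nu_\theta(v)=\frac12d(\nu_\theta^2)(v)$. We deduce that
\begin{equation}
\label{split}
z=(1-\theta)x+\theta y,
\end{equation}
where the vectors $x=x(z)$ and $y=y(z)$ are defined by
\[
\omega(x,\cdot)=\ell(v)\,d\ell(v),\qquad\omega(y,\cdot)=N(v)\,dN(v).
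\]
For every $w\in\R^{2n}$ they satisfy
\begin{equation}
\label{xy}
\omega(x,w)\leq\ell(v)\,\ell(w),\qquad\omega(y,w)\leq N(v)N(w)\leq N(v)\|w\|.
\end{equation}
By (\ref{self}) and (\ref{order}) it follows that $\|x\|\leq M\ell(v)$ and $\|y\|\leq N(v)$. The triangle inequality in $L^2(\mu)$ then gives
\begin{equation}
\label{size}
\int\|z\|^2\,d\mu\leq\bigl(\theta+(1-\theta)M\sqrt\kappa\bigr)^2.
\end{equation}

Denote by $z_t$ the orbit of the point $z_0\in\partial C_\theta$, and by $v_t$, $x_t$, $y_t$ the values of $v$, $x$, $y$ at $z_t$. All the integrals with respect to $\mu$ are taken in the variable $z_0$. For $h>0$ set
\[
\delta(h):=\int D\bigl((v_t)_{t\in[0,h]}\bigr)\,d\mu.
\]
By (\ref{char}),
\[
D\bigl((v_t)_{t\in[0,h]}\bigr)=\int_0^h\omega(z_t-z_0,v_t)\,dt=h-\omega(z_0,z_h),
\]
and hence
\begin{equation}
\label{corr}
\int\omega(z_0,z_h)\,d\mu=\bigl((1-\theta)\kappa+\theta\bigr)h-\delta(h).
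\end{equation}
We are going to bound $\delta(h)$ from above and from below.

For the upper bound, we first show that the chord $z_h-z_0$ is long, by pairing it with $y_{h/2}$. The invariance of $\mu$ and (\ref{corr}) yield
\[
\begin{split}
\int\omega(z_{h/2},z_h-z_0)\,d\mu&=\int\bigl(\omega(z_0,z_{h/2})+\omega(z_{h/2},z_h)\bigr)\,d\mu\\
&=\bigl((1-\theta)\kappa+\theta\bigr)h-2\delta(h/2).
\end{split}
\]
By (\ref{xy}), the Cauchy-Schwarz inequality and the invariance of $\mu$,
\[
\int\omega(x_{h/2},z_h-z_0)\,d\mu\leq\int_0^h\!\int\ell(v_{h/2})\,\ell(v_t)\,d\mu\,dt\leq\kappa h.
\]
In view of (\ref{split}), these two relations imply
\[
\int\omega(y_{h/2},z_h-z_0)\,d\mu\geq h-\frac2\theta\,\delta(h/2).
\]
The second bound in (\ref{xy}) gives the pointwise estimate
\[
\begin{split}
\|z_h-z_0\|^2&\geq2hN(v_{h/2})\|z_h-z_0\|-h^2N(v_{h/2})^2\\
&\geq2h\,\omega(y_{h/2},z_h-z_0)-h^2N(v_{h/2})^2,
\end{split}
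\]
and by integrating it we find
\begin{equation}
\label{long}
\int\|z_h-z_0\|^2\,d\mu\geq h^2-\frac{4h}\theta\,\delta(h/2).
\end{equation}
On the other hand, the chord inequality implies
\begin{equation}
\label{short}
\int\|z_h-z_0\|^2\,d\mu+2\delta(h)\leq\int\Bigl(\int_0^h\ell(v_t)\,dt\Bigr)^2d\mu\leq\kappa h^2.
\end{equation}
From (\ref{long}) and (\ref{short}) we obtain
\[
\delta(h)\leq\frac{\kappa-1}2\,h^2+\frac{2h}\theta\,\delta(h/2).
\]
In terms of the function $f(s):=\delta(\theta s)/(\theta s)^2$, this reads
\[
f(s)\leq\frac{\kappa-1}2+\frac s2\,f(s/2)\qquad\forall s>0.
\]
After $m$ iterations we get
\[
f(s)\leq\frac{\kappa-1}2\sum_{j=0}^{m-1}\frac{s^j}{2^{j(j+1)/2}}+\frac{s^m}{2^{m(m+1)/2}}\,f(s/2^m).
\]
Since $f\leq\kappa/2$ by (\ref{short}), we can let $m$ tend to infinity and conclude that
\begin{equation}
\label{upper}
\delta(\theta s)\leq\frac{\kappa-1}2\,\theta^2s^2F(s).
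\end{equation}

For the lower bound, notice that $\omega(z_0,z_h)\leq\|z_0\|\,\|z_h\|$. Hence the left-hand side of (\ref{corr}) is at most $\int\|z\|^2d\mu$. We take $h=\theta s$, use (\ref{size}) and (\ref{upper}), and divide by $\theta^2$. The result is
\[
(1+u\kappa)s-\frac{\kappa-1}2\,s^2F(s)\leq\bigl(1+Mu\sqrt\kappa\bigr)^2.
\]
Since $2\sqrt\kappa\leq1+\kappa$, the right-hand side does not exceed
\[
(1+Mu)^2+(\kappa-1)(Mu+M^2u^2).
\]
Collecting the terms which contain $\kappa-1$, we obtain $P\leq(\kappa-1)Q$.
\end{proof}

\section{The loss of volume and the proof of Theorem \ref{uno} and Corollary \ref{due}}
\label{secvol}

We keep the notation of the previous section and set $V(\theta):=\vol(C_\theta)$. This is a smooth non-increasing function.

\begin{lem}
\label{lemvol}
Let $\theta\in(0,1]$ and $s>0$ be such that the numbers $P$ and $Q$ in (\ref{PQ}) are positive. Then
\[
-\frac1n\,\frac{V'(\theta)}{V(\theta)}\geq\frac{P}{Q+uP}.
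\]
\end{lem}

\begin{proof}
Let $h_\theta$ be the support function of $C_\theta$, let $p$ be the outer unit normal to $\partial C_\theta$, and let $da$ be the area element. The formula for the first variation of the volume (see e.g.\ \cite{sch14}) and the definition of $\sigma$ give
\[
V'(\theta)=\int_{\partial C_\theta}(\partial_\theta h_\theta)(p)\,da,\qquad d\sigma=\frac{h_\theta(p)\,da}{2nV(\theta)}.
\]
The vector $v$ is a positive multiple of $ip$ and satisfies $\nu_\theta(v)=1$. Therefore
\[
\frac{V'(\theta)}{V(\theta)}=2n\int(\partial_\theta\nu_\theta)(v)\,d\sigma=n\int\bigl(N(v)^2-\ell(v)^2\bigr)\,d\sigma=-n\,\frac{\kappa-1}{1+(1-\theta)(\kappa-1)}.
\]
We have $1-\theta\leq u$, the function $r\mapsto r/(1+ur)$ is increasing on $[0,+\infty)$, and $\kappa-1\geq P/Q$ by Proposition \ref{propflow}. The claim follows.
\end{proof}

\begin{thm}
\label{thmgain}
Let $K=-K$ be a convex body in $\R^{2n}$ with $c(K)=4$. Then $K$ contains a symmetric convex body $S=S^\omega$ such that
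\[
\vol(K)\geq e^{0.032\,n}\,\vol(S).
\]
\end{thm}

\begin{proof}
Let $\|\cdot\|$ be the norm given by Lemma \ref{lemnorm} and let $S$ be its unit ball. Since $\|\cdot\|\leq\ell_K$, we have $S\subset K$. Let $\ell_1$ be the norm which Lemma \ref{lemtrunc} associates to $\ell_0=\ell_K$. Given $\eta>1$, choose regular norms $\ell$ and $N$ such that
\[
\ell_1\leq\ell\leq\eta\,\ell_1,\qquad\eta^{-1}\|\cdot\|\leq N\leq\|\cdot\|.
\]
Then $\ell$ satisfies the chord inequality and (\ref{order}) holds with $M=2\eta$. Moreover, $C(\ell)\subset\eta K$ and $C(N)\supset\eta^{-1}S$, so
\[
\frac1n\log\frac{\vol(K)}{\vol(S)}\geq\frac1n\log\frac{V(0)}{V(1)}-4\log\eta\geq-\frac1n\int_{2/3}^1\frac{V'(\theta)}{V(\theta)}\,d\theta-4\log\eta.
\]
We apply Lemma \ref{lemvol} with $s=2$ for $\theta\in[6/7,1]$ and with $s=3$ for $\theta\in[2/3,6/7]$. Let us compute $P$ and $Q$ for the limiting value $M=2$, using the bounds $F(2)<2.65$ and $F(3)<4.14$.

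On the first interval we have $0\leq u\leq1/6$ and
\[
P=1-2u-4u^2=-1+\frac6\theta-\frac4{\theta^2},\qquad Q=2F(2)+4u^2,
\]
so that $Q+uP\leq2F(2)+u+2u^2<5.6$. On the second one we have $1/6\leq u\leq1/2$ and
\[
P=2-u-4u^2=-1+\frac7\theta-\frac4{\theta^2},\qquad Q=\frac92F(3)-u+4u^2,
\]
so that $Q+uP\leq\frac92F(3)+u+3u^2<20$.

In both cases $P\geq1/2$ and $Q\geq5$. Hence $P$ and $Q$ are positive also for $M=2\eta$ when $\eta$ is close to $1$, and $P/(Q+uP)$ converges uniformly as $\eta\to1$. In the limit we obtain
\[
\begin{split}
\frac1n\log\frac{\vol(K)}{\vol(S)}
&\geq\frac1{5.6}\int_{6/7}^1\Bigl(-1+\frac6\theta-\frac4{\theta^2}\Bigr)d\theta+\frac1{20}\int_{2/3}^{6/7}\Bigl(-1+\frac7\theta-\frac4{\theta^2}\Bigr)d\theta\\
&=\frac1{5.6}\Bigl(6\log\frac76-\frac{17}{21}\Bigr)+\frac1{20}\Bigl(7\log\frac97-\frac{32}{21}\Bigr)\\
&>\frac{0.115}{5.6}+\frac{0.235}{20}>0.032.
\end{split}
\]
This is the desired estimate.
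\end{proof}

\begin{proof}[Proof of Theorem \ref{uno}]
After a translation and a dilation we may assume that $K=-K$ and $c(K)=4$. Theorem \ref{thmgain} and (\ref{volS}) give
\[
\bigl(n!\,\vol(K)\bigr)^{1/n}\geq2e^{0.032}>2.064>\frac4{1.94}.\qedhere
\]
\end{proof}

\begin{rem}
The Mahler inequality enters only through (\ref{volS}), and Theorem \ref{thmgain} does not depend on it. If one uses instead Kuperberg's bound $\vol(T)\,\vol(T^\circ)\geq\pi^d/d!$ from \cite{kup08}, the constant in Theorem \ref{uno} gets multiplied by $4/\pi$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{due}]
Artstein-Avidan and Ostrover \cite{ao08} have proved that
\[
c(K+K')^{1/2}\geq c(K)^{1/2}+c(K')^{1/2}
\]
for all convex bodies $K,K'\subset\R^{2n}$. Since $-\mathrm{id}$ is symplectic, this gives $c(K-K)\geq4c(K)$. By the Rogers-Shephard inequality \cite{rs57},
\[
\vol(K-K)\leq\binom{4n}{2n}\vol(K)\leq16^n\,\vol(K).
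\]
Theorem \ref{uno}, applied to $K-K$, now yields $4c(K)\leq1.94\cdot16\,(n!\,\vol(K))^{1/n}$.
\end{proof}

\section{Proof of Theorem \ref{tre}}
\label{seccyc}

Set $\rho:=e^{2\pi i/k}$ and $c:=c(K)$. The origin is an interior point of $K$, since it is the barycenter of the orbit of any interior point. Let $H$ be the square of the gauge of $K$. We can approximate $H$ by convex positively $2$-homogeneous functions which are smooth away from the origin, and average them over the powers of $\rho$. As both sides of (\ref{vit}) are continuous in $K$, we may therefore assume that $H$ is smooth away from the origin. We shall combine the information coming from two test curves.

The first one is a regular polygon, and the bound it gives is the one behind the constant $4/\pi$ of \cite{ghr22}. For $w\in\C^n$, the closed polygon with edges $w,\rho w,\dots,\rho^{k-1}w$ has action $\frac k4\cot(\pi/k)|w|^2$ and, by the invariance of $K$, length $k\,\ell_K(w)$. Hence (\ref{clarke}) implies
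\begin{equation}
\label{polygon}
|w|^2\leq\frac kc\,\tan\Bigl(\frac\pi k\Bigr)\,\ell_K(w)^2\qquad\forall w\in\C^n.
\end{equation}

The second curve is built from the normals of $K$ along a Hopf circle. Fix a unit vector $z$ and set
\[
m(z):=\frac1{2\pi}\int_0^{2\pi}H(e^{it}z)\,dt,\qquad p(t):=\frac12\nabla H(e^{it}z).
\]
By the homogeneity and convexity of $H$,
\begin{equation}
\label{euler}
\langle p(t),e^{it}z\rangle=H(e^{it}z),\qquad\ell_K(ip(t))^2=h_K(p(t))^2=H(e^{it}z).
\end{equation}
Let $\sum_{j\in\Z}e^{ijt}p_j$, with $p_j\in\C^n$, be the Fourier series of $p$. Since $p(t+2\pi/k)=\rho\,p(t)$, the coefficient $p_j$ vanishes unless $j\equiv1$ modulo $k$. The sums below range over these indices. In particular $p_0=0$, so $ip$ is the velocity of a closed curve $\zeta$, whose Fourier coefficients are $p_j/j$. This curve has action $\pi\sum_j|p_j|^2/j$. By (\ref{euler}) and the Cauchy-Schwarz inequality, its length is at most $2\pi\sqrt{m(z)}$. Therefore (\ref{clarke}) gives
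\begin{equation}
\label{four1}
\sum_j\frac{|p_j|^2}j\leq\frac\pi c\,m(z).
\end{equation}
On the other hand, Parseval's identity, (\ref{polygon}) and (\ref{euler}) give
\begin{equation}
\label{four2}
\sum_j|p_j|^2\leq\frac kc\,\tan\Bigl(\frac\pi k\Bigr)\,m(z).
\end{equation}
We multiply (\ref{four1}) by $k-1$ and add (\ref{four2}):
\[
\sum_j\Bigl(1+\frac{k-1}j\Bigr)|p_j|^2\leq\frac{k\pi\gamma_k}c\,m(z).
\]
Every negative index in this sum satisfies $j\leq1-k$, so all the terms are non-negative. Keeping only the one with $j=1$, we find $|p_1|^2\leq\pi\gamma_km(z)/c$. By averaging the first identity in (\ref{euler}) we get $m(z)=\langle p_1,z\rangle\leq|p_1|$, and we conclude that
\[
m(z)\leq\frac{\pi\gamma_k}c\qquad\forall z\in S^{2n-1}.
\]

The uniform probability measure $\sigma_0$ on $S^{2n-1}$ is invariant under multiplication by $e^{it}$, so $\int H\,d\sigma_0=\int m\,d\sigma_0\leq\pi\gamma_k/c$. Integration in polar coordinates and Jensen's inequality give
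\[
n!\,\vol(K)=\pi^n\int H^{-n}\,d\sigma_0\geq\pi^n\Bigl(\int H\,d\sigma_0\Bigr)^{-n}\geq\Bigl(\frac c{\gamma_k}\Bigr)^n,
\]
and Theorem \ref{tre} is proved.

\end{document}
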